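\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Amoebas with ellipsoidal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theobald and de Wolff classified the space of amoebas for polynomials supported on the vertices and the barycenter of a simplex, and answered Rullg{\aa}rd's connectivity question in that case.

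We extend this classification to polynomials with any number of monomials whose outer exponents lie on an ellipsoid centered at the inner exponent $y$. The complement component of order $y$ grows with the norm of the inner coefficient, and we give the exact bound above which it exists. Among the supports whose affine symmetries fix only $y$, such a bound exists for all coefficients if and only if the ellipsoid does. An ellipsoid with a different center does not suffice.

Finally, we show that the set of polynomials with a component of order $y$ is path-connected, and homotopy equivalent to a torus, for a larger class of supports. In particular, Rullg{\aa}rd's question has a positive answer for all supports of degree at most two in each variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Laurent polynomial in $n$ complex variables. Following Gelfand, Kapranov and Zelevinsky \cite{GKZ}, its \emph{amoeba} is the set
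\[
 \cA(f)=\{(\log|z_1|,\ldots,\log|z_n|) : z\in(\C^*)^n,\ f(z)=0\}\subset\R^n .
\]
Forsberg, Passare and Tsikh \cite{FPT} labelled the components of its complement by distinct lattice points of the Newton polytope $\New(f)$, called orders. We write $E_y(f)$ for the component of order $y$, which may be empty. For a fixed support $A$, the polynomials with $E_y(f)\ne\emptyset$ form a set $U_y^A$. Describing these sets is the basic problem about the space of amoebas, and Rullg{\aa}rd \cite{Rul} asked whether they are connected.

Theobald and de Wolff \cite{TdW} studied the case in which $A$ consists of the vertices of a simplex and an interior point $y$. Let $c$ be the coefficient of $z^y$. They bound the values of $|c|$ at which $E_y(f)$ appears, and at the end of their Section~4 they raise the question whether it appears only once as $|c|$ grows. If $y$ is the barycenter, they obtain a complete picture, which extends an example of Passare and Rullg{\aa}rd \cite{PR}. The existence of $E_y(f)$ is then decided on a single fiber, the excluded values of $c$ fill a hypocycloid, and $U_y^A$ is path-connected \cite[Theorems 6.1, 6.2, Corollary 6.7]{TdW}. Later work treats univariate trinomials \cite{TdW2} and real circuit polynomials \cite{IdW}, which again have $n+2$ monomials. Forsg{\aa}rd and de Wolff \cite{FdW} derive sufficient conditions for further supports by lifting them to barycentric simplices.

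Our goal is to identify the hypothesis behind the barycentric classification and to remove the restriction on the number of monomials. The vertices of a simplex lie on an ellipsoid centered at the barycenter, and this is the property that matters. After fixing notation in Section~\ref{sec:prel}, we consider in Section~\ref{sec:ell} any support for which $A\setminus\{y\}$ lies on a possibly degenerate ellipsoid centered at $y$. For all complex coefficients, Theorem~\ref{thm:main} describes $E_y(f)$, shows that it grows with $|c|$, and gives the exact bound for its existence.

In Section~\ref{sec:rep} we prove that the component can appear, vanish and appear again unless $A\setminus\{y\}$ lies on a convex quadric (Theorem~\ref{thm:nec}). One might expect that any ellipsoid through these points prevents this. That is false (Theorem~\ref{thm:center}).

In Section~\ref{sec:sym} we treat supports whose affine symmetries have $y$ as their only common fixed point. For a simplex this is the barycentric case. In this class the answer is complete: the component appears only once, for all coefficients, if and only if the centered ellipsoid exists (Theorem~\ref{thm:iff}). For invariant coefficients a single fiber decides (Theorem~\ref{thm:inv}).

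In Section~\ref{sec:top} we determine the homotopy type of $U_y^A$ for a larger class of supports (Theorem~\ref{thm:top}). This answers Rullg{\aa}rd's question for ellipsoidal supports, and for all orders when $A\subset\{0,1,2\}^n$ (Corollary~\ref{cor:rul}). We do not decide the question for arbitrary supports. Without symmetry, our necessary and our sufficient conditions for a single appearance also remain different.

\section{Preliminaries}\label{sec:prel}

\subsection{Amoebas}
Dividing by $z^y$, we assume from now on that $y=0$. Thus $A=B\cup\{0\}$ for a finite set $B\subset\Z^n\setminus\{0\}$, and
\[
 f=c+g,\qquad g=\sum_{v\in B}b_vz^v\in\C^B .
\]
Put $\widetilde U^A=\{f\in\C^A:E_0(f)\neq\emptyset\}$. As in \cite{TdW}, let $\C^A_\Diamond$ be the set of $f\in\C^A$ with $\New(f)=\conv A$, and let $U_0^A=\widetilde U^A\cap\C^A_\Diamond$. For fixed $g$ put
\[
 S(g)=\{c\in\C: E_0(c+g)=\emptyset\}.
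\]

\begin{defn}
The set $B$ \emph{switches only once} if, for all $g\in\C^B$, $c\in\C$ and $t\ge1$, the condition $E_0(c+g)\neq\emptyset$ implies $E_0(tc+g)\ne\emptyset$.
\end{defn}

\subsection{Fibers}
Let $T=(\R/2\pi\Z)^n$. The \emph{fiber function} of $f$ at $w\in\R^n$ is
\[
 \cF_{w,f}:T\to\C,\qquad \theta\mapsto f(e^{w+i\theta}).
\]
It has no zero if and only if $w\notin\cA(f)$, and in that case the order of $w$ is its vector of winding numbers. The points of a given order form a convex set \cite{FPT}. Hence $E_0(f)$ is convex, and $w\in E_0(f)$ if and only if $\cF_{w,f}$ is a null-homotopic map $T\to\C^*$.

We use three consequences freely. The condition $w\in E_0(f)$ is open in $(f,w)$. It persists along any continuous deformation during which the fiber function has no zero. It holds whenever $\cF_{w,f}$ omits a closed ray starting at the origin.

\section{Ellipsoids and the exact bound for the inner complement component}\label{sec:ell}

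\begin{defn}
The set $B$ is \emph{ellipsoidal} if there is a real positive semidefinite matrix $Q$ with $v^tQv=1$ for all $v\in B$.
\end{defn}

In this case every fiber function of $g$ is an eigenfunction of the operator $\dv Q\nabla$. On a closed Riemannian manifold with vanishing first cohomology, two Laplace eigenfunctions with the same positive eigenvalue have a common zero, by a theorem of Gichev \cite{Gic}. Luan and Tam \cite{LT} proved a star-shapedness principle for such pairs and applied it to numerical ranges. The next lemma is a version of this principle for the torus and for possibly degenerate operators. A hypothesis on the function replaces the one on cohomology.

\begin{lem}\label{lem:flux}
Let $B$ be ellipsoidal and $G(\theta)=\sum_{v\in B}x_ve^{i\lan v,\theta\ran}$. Suppose that $c+G$ has no zero on $T$, and let $\beta$ be its vector of winding numbers. Put $\mu=\sum_v|x_v|^2v$. If $\beta=0$ or $\mu=0$, then $c+sG$ has no zero on $T$ for any $s\in[0,1]$. In particular $c\neq0$.
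\end{lem}

\begin{proof}
First let $c\ne0$. After scaling we have $c=-1$, and we must show that $G$ omits $(1,\infty)$. Choose $\eps\in(0,1)$ such that the closed disc $D$ of radius $\eps$ around $1$ misses $G(T)$. Choose a smooth function $\chi\ge0$ on $\R/2\pi\Z$, supported in $(-\eps,\eps)$, with $\chi(0)>0$. Define a $1$-form by
\[
 \omega=\chi(\arg\zeta)\,d\arg\zeta\quad\text{for }|\zeta|>1,\qquad \omega=0\quad\text{for }|\zeta|\le1 .
\]
It is smooth and closed on $\C\setminus D$. There it differs from $a\,d\arg(\zeta-1)$ by an exact form, for some $a\in\R$. Therefore $G^*\omega=a\lan\beta,d\theta\ran+dh$ with a smooth function $h$ on $T$.

Consider the vector field $X=Q\IM(\overline G\,\nabla G)$. Since $\dv Q\nabla G=-G$, we have
\[
 \dv X=\IM\big((\nabla\overline G)^tQ\nabla G-|G|^2\big)=0 .
\]
The mean value of $X$ is $Q\mu$. Integration by parts with respect to the normalized Haar measure gives
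\[
 \int_{\{|G|>1\}}\chi(\arg G)\,|G|^2\,(\nabla\arg G)^tQ\,\nabla\arg G
 \;=\;\int_T G^*\omega(X)\;=\;a\,\beta^tQ\mu\;=\;0 .
\]

Suppose that $G(\theta_0)\in(1,\infty)$. The integrand on the left is nonnegative, so $Q\nabla\arg G=0$ near $\theta_0$. No $v\in B$ is orthogonal to the image of $Q$. Hence this image contains a vector $u$ with $\lan u,v\ran\ne0$ for all $v\in B$. The function $t\mapsto G(\theta_0+tu)$ has constant argument near $t=0$, so by analyticity it is real on $\R$. It exceeds $1$ at $t=0$. Its mean value is $0$, because all its frequencies are nonzero. Thus it takes the value $1$, a contradiction.

If $c=0$, then the hypotheses also hold for $c'=-sG(0)\neq0$ with small $s>0$. But $c'+sG$ vanishes at $0$, contrary to what was just shown.
\end{proof}

For $w\in\R^n$ and an angle $\varphi$ define
\[
 S_w(g)=\{-s\,\cF_{w,g}(\theta): s\in[0,1],\ \theta\in T\},\qquad
 \rho(w,\varphi)=\max\{r\ge0: re^{i\varphi}\in S_w(g)\}.
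\]
If $0$ is an interior point of $\New(g)$, then $\sum_v|b_v|^2e^{2\lan v,w\ran}$ is a strictly convex proper function of $w$. We call its minimizer the \emph{equilibrium point} $\eq(g)$. For a barycentric simplex it is the point at which all outer monomials have the same norm, as in \cite{TdW}.

\begin{thm}\label{thm:main}
Let $B$ be ellipsoidal, $g\in\C^B$, and $f_\kappa=\kappa e^{i\varphi}+g$ for $\kappa\ge0$.
\begin{enumerate}
\item[(a)] We have $E_0(f_\kappa)=\{w:\rho(w,\varphi)<\kappa\}$. In particular, $E_0(f_\kappa)$ increases with $\kappa$.
\item[(b)] The component $E_0(f_\kappa)$ is nonempty if and only if
\[
 \kappa>\inf_{w\in\R^n}\rho(w,\varphi).
\]
The set $S(g)=\bigcap_wS_w(g)$ is compact and star-shaped with respect to $0$.
\item[(c)] Let $0$ be an interior point of $\New(g)$. Then $\eq(g)\in E_0(f_\kappa)$ as soon as $\eq(g)\notin\cA(f_\kappa)$.
\end{enumerate}
\end{thm}

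\begin{proof}
If $w\in E_0(c+g)$, then Lemma~\ref{lem:flux} with $G=\cF_{w,g}$ and $\beta=0$ gives $c\notin S_w(g)$. Conversely, if $c\notin S_w(g)$, then $c+s\cF_{w,g}$ is a homotopy in $\C^*$ from a constant to the fiber function. So $w\in E_0(c+g)$ if and only if $c\notin S_w(g)$. Each $S_w(g)$ is compact and star-shaped with respect to $0$, and (a) and (b) follow. At $w=\eq(g)$ we have $\mu=0$, so (c) follows from the other case of the lemma.
\end{proof}

The triangle inequality gives $\rho(w,\varphi)\le\sum_v|b_v|e^{\lan v,w\ran}$. For a simplex, the infimum of the right-hand side is the upper bound of \cite[Theorem 4.4]{TdW}. The bound in (b) is exact for every $\varphi$.

\section{Repeated switching}\label{sec:rep}

We now show that some quadric through $B$ is necessary.

\begin{thm}\label{thm:nec}
Let $0$ be an interior point of $\conv B$. Suppose that there are no positive semidefinite $Q$ and $l\in\R^n$ with
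\begin{equation}\label{eq:quadric}
 v^tQv+\lan l,v\ran=1\quad\text{for all }v\in B .
\end{equation}
Then there is a polynomial $g$ with support $B$ such that $E_0(g-\kappa)$ is empty for $\kappa=1$ and nonempty for all other real $\kappa$ near $1$.
\end{thm}

\begin{proof}
Choose $\lambda_v>0$ with $\sum\lambda_v=1$ and $\sum\lambda_vv=0$. We claim that there is $p\in\R^B$ with $\sum p_v=0$ and $\sum p_vv=0$ such that $H=\sum p_vvv^t$ is positive definite. Otherwise, by separation, some positive semidefinite $Q\ne0$ is orthogonal to the linear space of all these matrices $H$. Then $v^tQv$ agrees on $B$ with an affine function $a-\lan l,v\ran$. Here $a=\sum\lambda_vv^tQv>0$, and division by $a$ gives \eqref{eq:quadric}. This proves the claim.

Put $g=\sum_v(\lambda_v+i\eps p_v)z^v$ and $G=\cF_{0,g}$. The function $G$ is periodic under the finite group $\{\theta\in T: \lan v,\theta\ran\in2\pi\Z\text{ for all }v\in B\}$. Let $d(\theta)$ be the distance to this group. There are constants $a,C>0$ with
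\[
 1-\sum\lambda_v\cos\lan v,\theta\ran\ge2a\,d(\theta)^2,\qquad
 \Big|\sum p_v\sin\lan v,\theta\ran\Big|\le C\,d(\theta)^2 .
\]
Fix $\eps=a/C$, so that $\RE G\le1-a\,d^2$. Near $0$ we have $\IM G=-\frac\eps2\theta^tH\theta+O(|\theta|^3)$. Hence there is $\delta>0$ with $\IM G<0$ wherever $0<d<\delta$. If $1-a\delta^2<\kappa<1$, then $\RE G=\kappa$ forces $0<d<\delta$, so $G-\kappa$ omits the ray $i[0,\infty)$. If $\kappa>1$, then $\RE(G-\kappa)<0$. In both cases $0\in E_0(g-\kappa)$.

Suppose that $w\in E_0(g-1)$. Since $G(0)=1$, we have $w\neq0$. For $\kappa>1$ close to $1$, the convex set $E_0(g-\kappa)$ contains $0$ and $w$, and hence the segment between them. On the other hand, for complex $t$,
\[
 g(e^{tw})=1+\sigma t^2+O(t^3),\qquad \RE\sigma=\tfrac12\sum\lambda_v\lan v,w\ran^2>0 .
\]
So $g(e^{tw})=\kappa$ has a solution $t=\sqrt{(\kappa-1)/\sigma}\,(1+o(1))$ with $0<\RE t<1$. The point $(\RE t)w$ of the segment then lies in $\cA(g-\kappa)$, a contradiction.
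\end{proof}

The theorem applies whenever $B$ has a point in the interior of $\conv B$, since a nonconstant convex function cannot attain its maximum on a polytope in the interior. So a second inner monomial always allows repeated switching.

Condition \eqref{eq:quadric} differs from ellipsoidality only by the linear term. The next result shows that this term cannot be admitted in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:center}
For all sufficiently large $n$ there is a set $B\subset\Z^n$ which lies on a nondegenerate ellipsoid, has $0$ in the interior of its convex hull, and does not switch only once.
\end{thm}

\begin{proof}
We construct a fiber function with two peaks. Each peak confines the component $E_0$ to a narrow region, and the two regions move apart as $|c|$ grows.

\emph{Construction.} For the integers $-3\le\nu\le7$ put $k(\nu)=2(32+4\nu-\nu^2)$, which is positive and even. For real numbers $b_\nu$ and $d=n-1\ge72$ let
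\[
 P(z,m)=\sum_\nu b_\nu z^\nu m^{k(\nu)},\qquad
 g(z,u_1,\ldots,u_d)=\sum_\nu b_\nu z^\nu\sigma_{k(\nu)}(\xi_1,\ldots,\xi_d).
\]
Here $\xi_j=(u_j+u_j^{-1})/2$, and $\sigma_k$ is the $k$-th elementary symmetric polynomial divided by $\binom dk$. The support $B$ of $g$ consists of points $(\nu,s)$ on the ellipsoid $2(\nu-2)^2+|s|^2=72$. If $b_4b_{-2}\ne0$, then $0$ is an interior point of $\conv B$. We have
\begin{equation}\label{eq:means}
 \sigma_k(m,\ldots,m)=m^k,\qquad |\sigma_k-\sigma_1^k|\le k^2/d\ \text{ on }[-1,1]^d .
\end{equation}
The inequality holds because $k$ independent uniform indices fail to be distinct with probability at most $k^2/2d$.

The eight linear forms $M_r^\pm=\sum_\nu(\pm1)^\nu\nu^rb_\nu$, $0\le r\le3$, are independent, since at least four of the $\nu$ are even and at least four are odd. Let $b^0$ have the entries $b^0_4=1/3$, $b^0_{-2}=2/3$, and $0$ otherwise. At $b^0$ the forms take the values $(1,0,8,16)$ for both signs. Fix $q_+\ne q_-$ close to $8$, and put $h_\pm=2q_\pm/(16+q_\pm)$. For small $\eps\geq0$ we can choose $b$ close to $b^0$, depending affinely on $\eps$, with
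\[
 (M_0^\pm,M_1^\pm,M_2^\pm,M_3^\pm)=(1,\ \eps h_\pm,\ q_\pm,\ 3q_\pm h_\pm).
\]

\emph{Two estimates.} For real $x$ and $0\le m\le1$ we have
\begin{equation}\label{eq:global}
 1-\RE P(e^{ix},m)\ge\tfrac14(\sin^2x+1-m).
\end{equation}
Indeed, for $b^0$ this holds with $1/3$ in place of $1/4$, because $1-m^{40}\cos2x\ge\max(1-m,\sin^2x)$. Passing to $b$ changes the left side by $O(|b-b^0|)\,(\sin^2x+1-m)$, because $\sum(b_\nu-b_\nu^0)\cos\nu x$ is a polynomial in $\cos x$ vanishing at $\pm1$.

Fix a sign, omit it from $q$ and $h$, and put $K=2(32-q)$. By the choice of $h$,
\[
 \sum(\pm1)^\nu k(\nu)b_\nu=K+O(\eps),\qquad \sum(\pm1)^\nu\nu k(\nu)b_\nu=8q-6qh+O(\eps)=Kh+O(\eps).
\]
For $x=O(\eps^{1/2})$ and $w,t=O(\eps)$, Taylor expansion of $P=P(\pm e^{w+ix},e^{-t})$ therefore gives
\begin{equation}\label{eq:local}
\begin{aligned}
 \RE P&=1-\tfrac12qx^2-Kt+O(\eps^2),\\
 \IM P&=x\big(\eps h+qw-Kht-\tfrac12qhx^2\big)+O(\eps^{5/2})\\
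      &=x\big(qw+h(\RE P-1+\eps)\big)+O(\eps^{5/2}).
\end{aligned}
\end{equation}
Put $c_\kappa=\kappa(1+i\eps^2)$. We take $\eps>0$ small, and afterwards $d$ large.

\emph{The component exists for $\kappa=1-\eps$.} Let $|z|=1$, $0\le m\le1$ and $\RE P(z,m)=\kappa$. By \eqref{eq:global}, the expansion \eqref{eq:local} applies with $w=0$. It gives $\IM P=O(\eps^{5/2})<\IM c_\kappa$. As $P$ is even in $m$, the function $P-c_\kappa$ omits $i[0,\infty)$ on the compact set $\{|z|=1\}\times[-1,1]$. By \eqref{eq:means}, so does the fiber function of $g-c_\kappa$ at $0$ when $d$ is large. Thus $0\in E_0(g-c_\kappa)$.

\emph{The component is empty for $\kappa=1-\eps/2$.} Suppose it is not. It is convex, and $g$ is invariant under $u\mapsto u^{-1}$, so it contains a point $(w,0,\ldots,0)$. By \eqref{eq:means}, $P-c_\kappa$ has no zero with $|z|=e^w$ and $0\le m\le1$. Moreover, $P(z,1)-c_\kappa$ has winding number $0$ on $|z|=e^w$.

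We first show that $w=O(\eps)$, uniformly in $d$. Let $P_0(z)$ be $P(z,1)$ for $\eps=0$. By \eqref{eq:global}, the only zeros of $P_0-1$ in some annulus $|\log|z||\le\eta$ are the double zeros $\pm1$. For small $\delta>0$, the function $P_0-1-\delta$ has negative real part on the unit circle, and each double zero splits into one zero on either side of that circle. Hence the winding numbers of $P_0-1$ on $|z|=e^{\pm\eta}$ are $\pm2$. The same then holds for $P(z,1)-c_\kappa$. Its four zeros in the annulus have the form $\pm e^\zeta$ with $q_\pm\zeta^2=-\eps+O(\eps^{3/2})$, so that $\RE\zeta=O(\eps)$. The winding number is nondecreasing in $w$ and changes only at zeros. Thus $w=O(\eps)$.

Since $h_+/q_+\neq h_-/q_-$, one of the signs satisfies $|qw+h\eps/2|\ge a\eps$, with $a>0$ independent of $\eps$. Use this sign, and let $|x|\le\sqrt{\eps/(2q)}$. By \eqref{eq:local}, $\RE P>\kappa$ at $t=0$ and $\RE P<\kappa$ at $t=\eps/K$. In between, $\partial_t\RE P=-K+o(1)<0$. So $\RE P=\kappa$ defines a continuous function $t(x)>0$. Along its graph,
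\[
 \IM P=x(qw+h\eps/2)+O(\eps^{5/2}).
\]
At the two endpoints this has opposite signs and size of order $\eps^{3/2}$. Hence it takes the value $\kappa\eps^2$ somewhere, and there $P=c_\kappa$. This is a contradiction.
\end{proof}

\section{The symmetric case}\label{sec:sym}

We call $B$ \emph{symmetric} if it spans $\R^n$ and the finite group $\Gamma$ of linear maps permuting $B$ fixes no nonzero vector. Then $\sum_{v\in B}v=0$, so $0$ is an interior point of $\conv B$. The vertex set of a simplex is symmetric exactly when $0$ is its barycenter. Every spanning set with $B=-B$ is symmetric.

\begin{thm}\label{thm:iff}
For a symmetric set $B$ the following statements are equivalent:
\begin{enumerate}
\item[(a)] $B$ is ellipsoidal.
\item[(b)] $E_0(c+g)\subset E_0(tc+g)$ for all $g\in\C^B$, $c\in\C$ and $t\ge1$.
\item[(c)] $S(g)$ is star-shaped with respect to $0$ for all $g\in\C^B$.
\item[(d)] $B$ switches only once.
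\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, (a) implies (b) and (c), and each of these implies (d). Assume (d). Theorem~\ref{thm:nec} gives $Q$ and $l$ satisfying \eqref{eq:quadric}. Since $\Gamma$ fixes no nonzero vector, $\sum_{\gamma\in\Gamma}\gamma=0$. Replace $v$ by $\gamma v$ in \eqref{eq:quadric} and average over $\Gamma$. The linear term disappears, which gives (a).
\end{proof}

If the coefficients are symmetric too, the infimum in Theorem~\ref{thm:main} is attained at the equilibrium point.

\begin{thm}\label{thm:inv}
Let the support $B$ of $g$ be ellipsoidal and symmetric. Suppose that $b_{\gamma v}=b_v$ for all $v\in B$ and all $\gamma$ in a subgroup $\Gamma'\subset\Gamma$ which fixes no nonzero vector. Then $\eq(g)=0$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $c+g\in U_0^A$,
\item[(b)] $0\in E_0(c+g)$,
\item[(c)] $c\notin\{-g(e^{i\theta}):\theta\in T\}$.
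\end{enumerate}
\end{thm}

\begin{proof}
The vector $\sum|b_v|^2v$ is fixed by $\Gamma'$, so it vanishes and $\eq(g)=0$. Thus (b) and (c) are equivalent by Theorem~\ref{thm:main}(c), and (b) implies (a). For $\gamma\in\Gamma'$ and $\zeta\in\C^n$ we have $g(e^{\gamma^t\zeta})=g(e^\zeta)$, and so $S_{\gamma^tw}(g)=S_w(g)$. By Theorem~\ref{thm:main}(a), the convex set $E_0(c+g)$ is invariant under all these $\gamma^t$. If it is nonempty, it contains the average of an orbit, which is $0$.
\end{proof}

For a barycentric simplex, rescaling the variables makes all outer coefficients equal. Hence Theorem~\ref{thm:inv} contains \cite[Theorem 6.1]{TdW}.

\begin{exa}
A finite linear group preserves an inner product, so each of its nonzero orbits in $\Z^n$ is ellipsoidal. This covers the vertex sets of centered cubes, hypersimplices and permutohedra, and the root systems of types $A$, $D$, $E$.

The octagon $B=\{\pm(3,0),\pm(0,3),\pm(2,2),\pm(2,-2)\}$ is not ellipsoidal. A quadratic form equal to $1$ at $(3,0)$ and $(0,3)$ has values at $(2,2)$ and $(2,-2)$ which add up to $16/9$. So the hole of a plane amoeba can close again as $|c|$ grows, even when all outer exponents are vertices.
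\end{exa}

Ellipsoidal sets are common. Let $x_1,\ldots,x_N$ be independent standard Gaussian vectors in $\R^n$, and fix $\eps>0$. Consider the probability that $x_j^tQx_j=1$ for all $j$ and some positive semidefinite $Q$. By \cite{MW,CPTX}, as $n\to\infty$ it tends to $1$ if $N\le(1-\eps)n^2/4$, and to $0$ if $N\ge(1+\eps)n^2/4$.

\begin{cor}
Let $N\ge n$ and $B_L=\{\pm\lfloor Lx_j\rfloor:1\le j\le N\}$. As first $L\to\infty$ and then $n\to\infty$, the probability that $B_L$ switches only once tends to $1$ if $N\le(1-\eps)n^2/4$, and to $0$ if $N\ge(1+\eps)n^2/4$.
\end{cor}

\begin{proof}
The tuples admitting such a $Q$ form a semialgebraic set which is invariant under dilation. Its boundary has measure zero. So almost surely, for all large $L$, the set $B_L$ is symmetric, and it is ellipsoidal if and only if $(x_j)$ admits a $Q$. Now apply Theorem~\ref{thm:iff}.
\end{proof}

\section{The topology of the space of amoebas}\label{sec:top}

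For connectivity we need not shrink all outer coefficients at once. We can remove them in groups. In this section $0$ may lie on the boundary of $\conv A$.

\begin{defn}
A nonempty subset $J\subset B$ is \emph{removable} in each of the following cases:
\begin{enumerate}
\item[(R1)] Some positive semidefinite quadratic form equals $1$ on $J$ and $0$ on $B\setminus J$.
\item[(R2)] $J=\{v,v'\}$, and some $u\in\Z^n$ orthogonal to $B\setminus J$ has $\lan u,v\ran>0>\lan u,v'\ran$.
\item[(R3)] Some $u\in\Z^n$ orthogonal to $B\setminus J$ has $\lan u,v\ran>0$ for all $v\in J$.
\end{enumerate}
The set $B$ is \emph{reducible} if it is empty, or if $B\setminus J$ is reducible for some removable $J$.
\end{defn}

For $s\in[0,1]$ let $D_sf$ arise from $f$ by multiplying each $b_v$ with $v\in J$ by $s$ in the cases (R1) and (R2), and by $s^{\lan u,v\ran}$ in the case (R3). In the case (R2) the component $E_0$ may move as $s$ decreases. The next lemma controls this motion. Its proof is a calculation with trinomials, given in the Appendix.

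\begin{lem}\label{lem:binomial}
Let $p,q$ be positive integers and $a,b>0$. There is a path $(a_\tau,b_\tau)$ from $(a,b)$ to $(0,0)$, with positive entries before its endpoint, which has the following property. Let $c\in\C$ and $|\eta|=|\eta'|=1$. If $c+\eta a\zeta^p+\eta'b\zeta^{-q}$ has no zero and winding number $0$ on $|\zeta|=1$, then the same holds for $c+\eta a_\tau\zeta^p+\eta'b_\tau\zeta^{-q}$ for all $\tau$.
\end{lem}

\begin{prop}\label{prop:remove}
If $J$ is removable and $f\in\widetilde U^A$, then $D_sf\in\widetilde U^A$ for all $s\in[0,1]$.
\end{prop}

\begin{proof}
Let $w\in E_0(f)$, and let $z$ range over the fiber of $w$. We write $\zeta^uz$ for $(\zeta^{u_1}z_1,\ldots,\zeta^{u_n}z_n)$.

(R1) After a unimodular change of coordinates, $B\setminus J$ spans $\{0\}\times\R^{n-k}$. This space lies in the kernel of the form, which therefore depends only on the first $k$ coordinates. Fix the last $n-k$ angles. In the first $k$ angles, $D_0f$ is constant and $f-D_0f$ has ellipsoidal support. By Lemma~\ref{lem:flux} with $\beta=0$, none of the $D_sf$ vanishes on the fiber. Hence $w\in E_0(D_sf)$.

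(R3) The polynomial $\zeta\mapsto f(\zeta^uz)$ has winding number $0$ on the unit circle. So it has no zero in the closed unit disc. Its value at $s$ is $D_sf(z)$, and again $w\in E_0(D_sf)$.

(R2) If $b_vb_{v'}=0$, the argument for (R3) applies. Otherwise put $p=\lan u,v\ran$ and $q=-\lan u,v'\ran$. Then
\[
 f(\zeta^uz)=D_0f(z)+b_vz^v\zeta^p+b_{v'}z^{v'}\zeta^{-q},
\]
and the norms $a=|b_vz^v|$ and $b=|b_{v'}z^{v'}|$ do not depend on $z$. Let $f^\tau$ arise by multiplying $b_v$ by $a_\tau/a$ and $b_{v'}$ by $b_\tau/b$. By Lemma~\ref{lem:binomial}, no $f^\tau$ vanishes on the fiber, so $w\in E_0(f^\tau)$. The path ends at $D_0f$. Given $s\in(0,1]$, choose $\tau$ with $(a_\tau/a)^q(b_\tau/b)^p=s^{p+q}$. Then $a_\tau/a=sr^p$ and $b_\tau/b=sr^{-q}$ for some $r>0$. Thus $f^\tau(z)=D_sf(r^uz)$, and $w+u\log r\in E_0(D_sf)$.
\end{proof}

As in the proof of \cite[Theorem 6.6]{TdW}, we connect polynomials through lopsided ones.

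\begin{thm}\label{thm:top}
Let $B$ be reducible. Then $c\neq0$ on $U_0^A$, and the inclusion
\[
 \mathcal L=\Big\{f\in\C^A_\Diamond:|c|>\sum_{v\in B}|b_v|\Big\}\ \subset\ U_0^A
\]
is a homotopy equivalence. Thus $U_0^A$ is path-connected and homotopy equivalent to $(S^1)^{m+1}$, where $m$ is the number of nonzero vertices of $\conv A$.
\end{thm}

\begin{proof}
Let $(0,1]^B$ act by multiplication on the coefficients $b_v$. We claim that for every compact $C\subset\widetilde U^A$ there is a path $\sigma:[0,1]\to(0,1]^B$, starting at $(1,\ldots,1)$, such that $\sigma(t)C\subset\widetilde U^A$ for all $t$, and $|c|>\sum|b_v|$ on $\sigma(1)C$.

This is clear for $B=\emptyset$. Otherwise let $J$ be removable with $B\setminus J$ reducible. By Proposition~\ref{prop:remove}, $D_0C$ is a compact subset of $\widetilde U^{A\setminus J}$. Induction gives a path $\sigma'$ for $D_0C$, which we extend by $1$ on $J$. Both requirements are open, so by compactness $\sigma'$ also works for $D_sC$ with some $s>0$. Deform $C$ to $D_sC$ by Proposition~\ref{prop:remove}, and then follow $\sigma'$. This proves the claim, and in particular $c\ne0$.

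The action preserves $\C^A_\Diamond$ and $\mathcal L$. So every map of pairs $(D^k,S^{k-1})\to(U_0^A,\mathcal L)$, $k\ge0$, is homotopic through maps of pairs to a map into $\mathcal L$. Hence the inclusion is a weak homotopy equivalence. Both spaces are manifolds, and Whitehead's theorem applies. Finally, $\mathcal L$ deformation retracts to the torus of arguments of $c$ and of the $m$ vertex coefficients.
\end{proof}

We state the consequences for an arbitrary order $y$.

\begin{cor}\label{cor:rul}
Let $y\in A\subset\Z^n$. The set $U_y^A$ is path-connected and homotopy equivalent to a torus in each of the following cases:
\begin{enumerate}
\item[(a)] $A\setminus\{y\}$ lies on a possibly degenerate ellipsoid centered at $y$,
\item[(b)] $A\subset\{0,1,2\}^n$,
\item[(c)] $\#A\le\dim\conv A+2$.
\end{enumerate}
In case (b), no lattice point outside $A$ occurs as an order.
\end{cor}

\begin{proof}
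We check that $B=(A-y)\setminus\{0\}$ is reducible. In (a), the whole set is removable by (R1).

In (b), the $j$-th coordinate on $B$ takes its values in $\{-1,0,1\}$, in $\{0,1,2\}$ or in $\{-2,-1,0\}$. For $j=1,\ldots,n$ in turn, remove the remaining points with nonzero $j$-th coordinate by (R1) or (R3). Applied to $A\cup\{y'\}$ for a lattice point $y'\in(\conv A)\setminus A$, this also gives the last assertion, since $c\ne0$ in Theorem~\ref{thm:top}.

In (c), we have $\#B\le\operatorname{rank}B+1$. Choose a hyperplane of the linear span of $B$ which is spanned by elements of $B$. One or two points of $B$ lie outside it, and they are removable by (R2) or (R3). The remaining set satisfies the same inequality.
\end{proof}

\begin{cor}
Suppose that sets $J_1,\ldots,J_k$ of type (R1) or (R2) cover every point of $B$ exactly $r\ge1$ times. Then $B$ switches only once.
\end{cor}

\begin{proof}
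Applying the operators $D_s$ of all the $J_i$ turns $c+g$ into $c+s^rg$. For $s>0$ this is a multiple of $s^{-r}c+g$.
\end{proof}

For the vertex set of a simplex with $0$ in its interior, all pairs have type (R2). So the corollary covers the whole class of \cite{TdW}. It also covers sums, in separate variables, of such polynomials and of polynomials with ellipsoidal support. If a barycentric coordinate of $0$ exceeds $1/2$, then the simplex is not ellipsoidal, by the triangle inequality. Thus the symmetry hypothesis in Theorem~\ref{thm:iff} cannot be omitted.

\appendix
\section{Proof of Lemma~\ref{lem:binomial}}

We may assume that $p\ge q$ are coprime. Rotating $\zeta$ and multiplying by a constant of norm one, we may also assume $\eta=\eta'=1$. Write
\[
 F=a\zeta^p+b\zeta^{-q}-\rho e^{i\vartheta},\qquad\rho\geq0,
\]
and let $\delta\in[0,\pi]$ be the distance from $(p+q)\vartheta$ to $2\pi\Z$. Call $(a,b)$ \emph{good} if $F$ has no zero and winding number $0$ on the unit circle. If $\rho>a+b$, the pair is good. If $\rho\le|a-b|$, it is not, by Rouch\'e's theorem and because goodness is an open condition.

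For $|a-b|<\rho\le a+b$ define $\alpha,\beta\in[0,\pi)$ and $\Phi$ by
\[
 ae^{i\alpha}+be^{-i\beta}=\rho,\qquad\Phi=q\alpha-p\beta .
\]
Then $F(e^{i\theta})=0$ means that $(p\theta,-q\theta)\equiv(\vartheta\pm\alpha,\vartheta\mp\beta)$ modulo $2\pi$. This is solvable if and only if $(p+q)\vartheta\pm\Phi\in2\pi\Z$ for one of the signs. For $\rho<a+b$, Bohl's theorem (\cite{Bohl}, see \cite[Theorem 3.2]{TdW2}) reads as follows in this notation. The number of zeros of $\zeta^qF$ in the open unit disc is the number of integers in the open interval
\[
 \Big(\frac{(p+q)\vartheta+\Phi}{2\pi}-q,\ \frac{(p+q)\vartheta-\Phi}{2\pi}\Big).
\]
Goodness means that neither endpoint is an integer and that this number is $q$. Hence $(a,b)$ is good if and only if $|\Phi|<\delta$. The same criterion holds for $\rho=a+b$, where $\Phi=0$: there $F$ has no zero on the circle exactly when $\delta>0$, and its winding number is then $0$ by continuity.

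We construct a path, independent of $\rho$ and $\vartheta$, along which $a+b$ strictly decreases, and along which $|\Phi|$ does not increase as long as $|a-b|<\rho<a+b$. Such a path preserves goodness. Indeed, starting from $|\Phi|<\delta\le\pi$, it cannot reach $|a-b|=\rho$, where $|\Phi|$ would tend to $p\pi$ or $q\pi$.

Put $\gamma=\alpha+\beta$. Differentiating the defining equation for fixed $\rho$ gives $a\alpha'\sin\gamma=a'\cos\gamma+b'$ and $b\beta'\sin\gamma=a'+b'\cos\gamma$. Therefore
\begin{equation}\label{eq:Phi}
 ab\sin\gamma\cdot\Phi'=(qba'-pab')\cos\gamma+qbb'-paa' .
\end{equation}

\emph{Case 1: $b/a\le1$ or $b/a\ge p/q$.} Take the segment from $(a,b)$ to $(0,0)$. For $(a',b')=(a,b)$, the right-hand side of \eqref{eq:Phi} lies between $(qb-pa)(a+b)$ and $(qb+pa)(b-a)$. So it does not change sign, and $\Phi$ is monotone along the segment. Since $\Phi$ ends at $0$ when $a+b$ reaches $\rho$, its absolute value does not increase.

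\emph{Case 2: $1<b/a<p/q$.} Recall that $x\cot x$ strictly decreases on $(0,\pi)$. Hence $\sin p\sigma/\sin q\sigma$ strictly decreases from $p/q$ to $1$ for $0<\sigma<\pi/(p+q)$. So, for a suitable $\rho_0>0$, the given pair lies on the curve
\[
 a=\rho_0\frac{\sin q\sigma}{\sin(p+q)\sigma},\qquad b=\rho_0\frac{\sin p\sigma}{\sin(p+q)\sigma}.
\]
For the same reason, the derivatives $a',b'$ with respect to $\sigma$ are positive. For $\rho=\rho_0$ the law of sines gives $(\alpha,\beta)=(p\sigma,q\sigma)$, and so $\Phi\equiv0$. Thus the right-hand side of \eqref{eq:Phi} vanishes at $\gamma_0=(p+q)\sigma$, that is,
\[
 a'(pa-qb\cos\gamma_0)=b'(qb-pa\cos\gamma_0).
\]
For general $\rho$ that right-hand side therefore equals $K(\cos\gamma-\cos\gamma_0)$, where
\[
 K=qba'-pab'=\frac{b'(q^2b^2-p^2a^2)}{pa-qb\cos\gamma_0}<0 .
\]
Since $\rho^2=a^2+b^2+2ab\cos\gamma$, the derivative $\Phi'$ has the sign of $\rho_0-\rho$.

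So does $\Phi$ itself. To see this, fix $\sigma$ and let $\rho$ vary in $(b-a,a+b)$. If $\Phi=0$, then $(\alpha,\beta)=(p\tilde\sigma,q\tilde\sigma)$ with $0<\tilde\sigma<\pi/(p+q)$. The relation $b/a=\sin\alpha/\sin\beta$ forces $\tilde\sigma=\sigma$, and so $\rho=\rho_0$. Moreover, $\Phi\to q\pi$ as $\rho\to b-a$. Near $\rho=a+b$ we have $\Phi<0$, because $\alpha/\beta\to b/a<p/q$.

Hence $|\Phi|$ does not increase as $\sigma$ decreases. At $\sigma=0$ the curve arrives at $\rho_0(q,p)/(p+q)$, and we continue as in Case~1. \hfill$\Box$

\end{document}
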